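\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\uG}{{\underline{G}}}
\newcommand{\uH}{{\underline{H}}}
\newcommand{\uL}{{\underline{L}}}
\newcommand{\uM}{{\underline{M}}}
\newcommand{\uP}{{\underline{P}}}
\newcommand{\uT}{{\underline{T}}}
\newcommand{\uU}{{\underline{U}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}
\title{Borel's theorem with coefficients in simple compact Lie groups}
\author{Claude}
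\date{Autonomous unpublished manuscript}

\begin{abstract}
A word with coefficients is non-singular if it remains non-trivial when its
coefficients are erased. We prove that, up to conjugacy, Borel's dominance
theorem holds for every non-singular word with coefficients in a compact group
of type $A_1$, $C_r$, $D_{2m}$, $E_7$, $E_8$, or $G_2$. Outside types $B_r$ and
$F_4$, it holds in full for every product of three non-singular words in
disjoint variables. The proof iterates a ping-pong argument along a chain of
Levi subgroups.
\end{abstract}

\maketitle

Let $G$ be a group and $F_d$ the free group on $x_1,\ldots,x_d$. A \emph{word
with coefficients in $G$} is an element
\begin{equation}
\label{word}
w=c_0y_1c_1\cdots y_nc_n
\end{equation}
of $G\ast F_d$, where the \emph{coefficients} $c_j$ lie in $G$ and the
\emph{letters} $y_j$ in $\{x_1^{\pm1},\ldots,x_d^{\pm1}\}$. Substitution turns
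$w$ into a map $G^d\to G$. For ordinary words, Borel \cite{Borel} proved that
this map is dominant whenever $w\neq1$ and the group is semisimple. On a compact
semisimple Lie group, therefore, the image of a non-trivial ordinary word has
interior points.

Coefficients can make the image much smaller. Larsen and Shalev \cite{LS}
conjectured that on a simple compact Lie group with trivial center it is at
least never a single point, unless $w\in G$, and they proved this in types
$A$, $B$, $E_6$, and $G_2$. As is explained in \cite{BEST}, the general case
follows from work of Tomanov \cite{Tomanov} and Gordeev \cite{Gordeev}. For
arbitrary words one cannot expect a great deal more. If $c\in\Sp(r)$ fixes a
quaternionic hyperplane pointwise, then the values of $[x_1,c]$ have at most
four eigenvalues different from $1$, however large $r$ may be.

The \emph{content} of \eqref{word} is the element $y_1\cdots y_n$ of $F_d$, and
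$w$ is \emph{non-singular} if its content is not $1$. Gordeev, Kunyavski\u\i,
and Plotkin \cite[\S1]{GKP} deduced from Borel's theorem that a non-singular
word is dominant when its coefficients are in general position. They suggested
that no condition on the coefficients should be needed. For compact groups,
which we always take to be connected, their suggestion is the following.

\begin{conj}
\label{gkp}
The image of a non-singular word with coefficients in a simple compact Lie group
has non-empty interior.
\end{conj}

Topological methods prove this when some variable has non-zero exponent sum
\cite{GR}, and for certain words of commutator type on $\SU(p)$ \cite{KT}. Words
on $\SL_2$ with a single coefficient are treated in \cite{JR}. Borel's own
argument is not available, since it restricts $w$ to smaller subgroups and to
division algebras, and neither need contain the coefficients. For general words,
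Gnutov and Gordeev \cite{GG,Gnutov} gave conditions under which some class
function of $w$ is non-constant, and Alekseev and Schneider \cite{AS} gave lower
bounds for the dimension of the image, such as $2r$ in type $A_r$. Bradford,
Schneider, and Thom \cite{BST} studied images of non-singular words in the rank
metric. We know of no earlier result which gives even two algebraically
independent class functions of an arbitrary non-singular word.

For a simple group of rank $r$, we define
$$
e(G)=\begin{cases}
\lceil r/2\rceil&\text{in type $A_r$,}\\
r-1&\text{in type $D_r$ with $r$ odd,}\\
4&\text{in type $E_6$,}\\
r&\text{otherwise.}
\end{cases}
$$
Thus $e(G)=r$ exactly when $-1$ belongs to the Weyl group $W$. Recall that the
space of all conjugacy classes of $G$ has dimension $r$. Here is our main
result.

\begin{thm}
\label{main}
Let $G$ be a simple compact Lie group which is not of type $B_r$, $r\ge3$, or
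$F_4$.
\begin{enumerate}
\item[(a)] If $w\in G\ast F_d$ is non-singular, then $w(x)$ is regular for
almost all $x\in G^d$, and the conjugacy classes which meet $w(G^d)$ form a set
of dimension at least $e(G)$. In types $A_1$, $C_r$, $D_{2m}$, $E_7$, $E_8$, and
$G_2$, the union of these classes has non-empty interior.
\item[(b)] Conjecture~\ref{gkp} holds for every product of three non-singular
words in pairwise disjoint sets of variables. In the types listed in
\textup{(a)}, two words suffice.
\end{enumerate}
\end{thm}

When no cancellation among the letters is possible, we obtain the conjecture
for a single word, and types $B_r$ and $F_4$ need not be excluded.

\begin{thm}
\label{reduced}
If $-1\in W$, then Conjecture~\ref{gkp} holds for every word \eqref{word} such
that $n\ge1$ and the sequence $y_1,\ldots,y_n$ is cyclically reduced.
\end{thm}

These theorems fall short of Conjecture~\ref{gkp}, which we have not proved even
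for $\SU(2)$. We remark that any improvement of the bound $e(G)$ in type $A$
must distinguish inner automorphisms from outer ones. Indeed, for $x\in\SU(r+1)$
the matrix $x\bar x$ is conjugate to its complex conjugate, so its spectrum
depends on at most $\lceil r/2\rceil$ parameters.

We now pass to algebraic groups. Let $\uG$ be a connected simple algebraic
group, possibly with finite center, over an algebraically closed field $k$. We
fix a maximal torus $\uT$ and let $\pi\colon\uG\to\uT/W$ denote the quotient by
conjugation. For a word $w$ with coefficients in $\uG(k)$, we write $\delta(w)$
for the dimension of the closure of the image of $\pi\circ w$. We use the same
notation for products of simple groups, to which we extend $e$ additively.

Compactness will not survive our induction, and in type $C$ we need a substitute
for it. By a theorem of Pfister \cite{Pfister}, $-1$ is a sum of four squares,
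but not of three, in the field
$$K=\R(z_1,\ldots,z_4)\Bigl(\sqrt{-z_1^2-\cdots-z_4^2}\Bigr).$$
So Hamilton's quaternions over $K$ form a division algebra $D$ which has an
element of norm $-1$. We say that a subgroup $C\subset\uG(k)$ is
\emph{admissible} in each of the following situations:
\begin{enumerate}
\item[1.] $\uG$ is simply laced and $C=\uG(k)$.
\item[2.] $\uG$ is of type $G_2$ and $C$ consists of semisimple elements.
\item[3.] $K\subset k$, $\uG$ is the unitary group of the form
$\langle v,v'\rangle=\sum\bar v_iv_i'$ on $D^r$, $r\ge2$, and $C=\uG(K)$.
\end{enumerate}

\begin{thm}
\label{algebraic}
Let $\uG$ be a simple algebraic group over an algebraically closed field $k$.
\begin{enumerate}
\item[(a)] If $C$ is admissible and $w\in C\ast F_d$ is non-singular, then
$\delta(w)\ge e(\uG)$, and $w$ takes a regular semisimple value.
\item[(b)] If $C$ is admissible, every product of three non-singular words with
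coefficients in $C$, in pairwise disjoint sets of variables, is dominant. If
$-1\in W$, two words suffice.
\item[(c)] If $-1\in W$, $n\ge1$, and $y_1,\ldots,y_n$ is cyclically reduced,
then \eqref{word} is dominant for all $c_0,\ldots,c_n\in\uG(k)$.
\end{enumerate}
\end{thm}

To deduce Theorems \ref{main} and \ref{reduced}, we may lift the coefficients
and assume that $G=\uG(\R)$ is simply connected. Under the hypothesis of
Theorem~\ref{main}, $G$ is then contained in an admissible group. The
conclusions of Theorem~\ref{algebraic} are insensitive to the choice of an
algebraically closed field containing the coefficients, so they hold over $\C$.
There the dimension of the image of a morphism is the generic rank of its
differential. The points of $\uG^d$ where this rank drops, or where the value is
not regular semisimple, lie in a proper closed subvariety, which meets $G^d$ in
a set of measure zero. At any other point of $G^d$, the real rank of the
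differential along $G^d$ is at least the complex rank, and the two theorems
follow. We see also that in the types listed in Theorem~\ref{main}(a), the
conjugacy class of $w(x)$ has an absolutely continuous distribution. In
particular, $w(x)$ almost surely generates a dense subgroup of a maximal torus.

As Theorem~\ref{algebraic} holds in every characteristic, it also gives a Waring
theorem with coefficients for finite groups.

\begin{cor}
\label{finite}
Let $\uG$ be a simply connected Chevalley group of type $A$, $D$, or $E$, and
let $n\ge1$. There exist $\epsilon>0$ and $q_0$ with the following property. If
$q>q_0$ and $w_1,\ldots,w_9$ are non-singular words in pairwise disjoint sets of
variables, each with at most $n$ letters and with arbitrary coefficients in
$\uG(\F_q)$, then $w_1w_2w_3$ takes at least $\epsilon|\uG(\F_q)|$ values on
$\uG(\F_q)$, and $w_1\cdots w_9$ is surjective.
\end{cor}

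We prove Theorem~\ref{algebraic} first and the corollary at the end. As in
\cite{Tomanov} and \cite{LS}, we send the variables to infinity in general
directions. Those papers study the largest eigenvalue of the result. We keep
instead the part which stays bounded. This turns out to be a new word with
coefficients, on a Levi subgroup, \emph{with the same content as $w$}, so the
argument can be repeated. In the simply laced case, the resulting chain of Levi
subgroups is that of Kostant's cascade \cite{Kostant}.

A coefficient $c_j$ of \eqref{word} is \emph{critical} if $0<j<n$ and
$y_{j+1}=y_j^{-1}$. When only conjugacy classes matter, we assume $c_0=1$ and
read $w$ \emph{cyclically}. This means that we set $y_{n+1}=y_1$ and count $c_n$
as critical if $y_1=y_n^{-1}$.

\begin{lem}
\label{cancel}
Let $C\subset\uG(k)$ be a subgroup. Every non-singular $w\in C\ast F_d$ defines
the same map as a non-singular expression \eqref{word}, with coefficients in
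$C$, in which no critical coefficient is central in $\uG$. Up to conjugation of
its values, the same is true for $w$ read cyclically.
\end{lem}

\begin{proof}
If $c_j$ is critical and central, we replace $c_{j-1}y_jc_jy_j^{-1}c_{j+1}$ by
the single coefficient $c_{j-1}c_jc_{j+1}$. This lowers $n$ and changes neither
the map nor the content. In the cyclic case we also allow cyclic permutations,
which conjugate the values and the content.
\end{proof}

Let $\lambda\colon\Gm\to\uG$ be a non-trivial cocharacter, $\uL$ its
centralizer, and $\uM$ the derived group of $\uL$. Let $\uU$ and $\uU^-$ be the
unipotent subgroups on whose Lie algebras $\lambda$ has its positive and its
negative weights respectively. Multiplication identifies
$\uU\times\uL\times\uU^-$ with an open subvariety $\Omega$ of $\uG$. We fix a
surjective homomorphism $p\colon\uL\to\uH$ with central kernel, where $\uH$ is a
direct product of simple groups, possibly empty. Note that $p\circ\lambda$ is
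trivial.

We assume that we are given an element $s\in\uG(k)$ such that
\begin{equation}
\label{flip}
s\lambda(a)s^{-1}=\lambda(a)^{-1}\ \text{ for all $a$},\qquad
s\text{ centralizes }\uM.
\end{equation}
Then $s^2\in\uL$, so $s\Omega=s^{-1}\Omega=\uU^-s\uL\,\uU^-$. We call an element
of $\uG(k)$ \emph{transverse} if it has a conjugate in $s\Omega$. This is a form
of Tomanov's condition that a coefficient should not be small.

The basic example comes from a root $\alpha$ which is long (as all roots are in
the simply laced case), or which is any root of $G_2$. We take
$\lambda=\alpha^\vee$ and let $s$ represent the reflection $s_\alpha$ in the
group generated by the root groups $\uU_{\pm\alpha}$. The roots of $\uM$ are the
roots $\beta$ orthogonal to $\alpha$. For non-zero integers $i$ and $j$, the
vector $i\alpha+j\beta$ is too long to be a root, so $\uU_{\pm\alpha}$
centralizes $\uM$, and \eqref{flip} holds. We call $(\lambda,s)$ the \emph{pair
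defined by $\alpha$}, and for such a pair we let $\uH$ be the adjoint group of
$\uL$.

Let $E$ be an extension field of $k$, $O=E[[t]]$, and $\tau=\lambda(t)$. For
$n\ge0$, we define
$$S_n=\uU(O)\,\tau^n\,\uL(O)\,\uU^-(O)\subset\Omega\bigl(E((t))\bigr).$$
The \emph{leading term} of $u\tau^n\ell v\in S_n$ is the reduction
$(\bar u,\bar\ell,\bar v)$ of $(u,\ell,v)$ modulo $t$. As $O$ is local and
$\Omega$ is open, $S_0$ consists of the elements of $\uG(O)$ whose reduction
lies in $\Omega$. If $j\ge0$ and $u\in\uU(O)$ is congruent to $1$ modulo $t^j$,
then $\tau u\tau^{-1}$ is congruent to $1$ modulo $t^{j+1}$. The same holds for
$\uU^-$, with $\tau^{-1}$ in place of $\tau$.

\begin{lem}
\label{multiply}
If $z\in S_a$ and $z'\in S_b$ have leading terms $(\bar u,\bar\ell,\bar v)$ and
$(\bar u',\bar\ell',\bar v')$, then $z\tau z'$ lies in $S_{a+b+1}$ and has
leading term $(\bar u,\bar\ell\bar\ell',\bar v')$.
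\end{lem}

\begin{proof}
Write $z=u\tau^a\ell v$ and $z'=u'\tau^b\ell'v'$. Since
$\tau^{-1}v\tau\equiv1\pmod t$, we have $(\tau^{-1}v\tau)u'=u_1\ell_1v_1\in S_0$
with $\bar\ell_1=\bar v_1=1$. Thus $v\tau u'=u_2\tau\ell_1v_1$, where
$u_2=\tau u_1\tau^{-1}$ also reduces to $1$. It follows that
$$
z\tau z'=u\,(\tau^a\ell u_2\ell^{-1}\tau^{-a})\cdot
\tau^{a+b+1}\ell\ell_1\ell'\cdot(\ell'^{-1}\tau^{-b}v_1\tau^b\ell')\,v'.
$$
The factors in parentheses lie in $\uU(O)$ and $\uU^-(O)$ respectively and
reduce to $1$.
\end{proof}

\begin{lem}
\label{conjugate}
If $n\ge1$ and $z\in S_n$ has leading term $(1,\bar\ell,\bar v)$, then
$\pi(z)=\pi(\tau^n\ell')$ for some $\ell'\in\uL(O)$ with reduction $\bar\ell$.
\end{lem}

\begin{proof}
Suppose $z=u\tau^n\ell v$ with $u\equiv1\pmod{t^j}$, $j\ge1$. Then
$vu=u_1\ell_1v_1\in S_0$, where $u_1\equiv1$, $\ell_1\equiv1$, and
$v_1\equiv v$ modulo $t^j$. Therefore
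$$u^{-1}zu=\tau^n\ell u_1\ell_1v_1=u_2\tau^n(\ell\ell_1)v_1,\qquad
u_2\equiv1\pmod{t^{j+1}}.$$
Iterating, we obtain conjugates of $z$ which converge $t$-adically to an element
$\tau^n\ell'v'$ with $\ell'\equiv\ell\pmod t$. By continuity,
$\pi(z)=\pi(\tau^n\ell'v')$. Finally, the restriction of $\pi$ to $\uL\,\uU^-$
factors through $\uL$, because conjugation by $\lambda^{-1}$ contracts $\uU^-$.
\end{proof}

\begin{lem}
\label{independent}
If $f_1,\ldots,f_b\in O$ have reductions which are algebraically independent
over $k$, and $f_0\in E((t))^\times$ has non-zero valuation, then
$f_0,f_1,\ldots,f_b$ are algebraically independent over $k$.
\end{lem}

\begin{proof}
Every non-zero polynomial over $k$ in $f_1,\ldots,f_b$ is a unit of $O$. So in
any relation $\sum_iP_i(f_1,\ldots,f_b)f_0^i=0$, the terms with $P_i\ne0$ would
have pairwise distinct valuations.
\end{proof}

We will obtain $f_0$ from the character $\chi$ of $\uL$ given by the determinant
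of its action on the Lie algebra of $\uU$. Thus $\chi(\tau^n\ell)$ has positive
valuation for all $n\ge1$ and $\ell\in\uL(O)$.

Now let $w$ be given by \eqref{word}, with $n\ge1$ and
$y_j=x_{i_j}^{\epsilon_j}$. Let $h=(h_y)\in\uG^{2d}$ be a tuple indexed by the
$2d$ letters, and let $m=(m_1,\ldots,m_d)\in\uM^d$. We make the substitution
\begin{equation}
\label{substitution}
x_i=h_{x_i}\,\tau m_i\,s\,h_{x_i^{-1}}^{-1}.
\end{equation}
By \eqref{flip}, the inverse has the same shape:
$$x_i^{-1}=h_{x_i^{-1}}\,\tau m_i^{-1}s^{-1}h_{x_i}^{-1}.$$
The point is that $m_i$ has been inverted, while $\tau$ has not. We obtain
\begin{equation}
\label{expansion}
w(x)=g_0\,\tau m_{i_1}^{\epsilon_1}\,g_1\,\tau m_{i_2}^{\epsilon_2}\cdots
\tau m_{i_n}^{\epsilon_n}\,g_n,
\end{equation}
where
$$
g_0=c_0h_{y_1},\qquad
g_j=s^{\epsilon_j}h_{y_j^{-1}}^{-1}c_jh_{y_{j+1}}\quad(0<j<n),\qquad
g_n=s^{\epsilon_n}h_{y_n^{-1}}^{-1}c_n.
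$$
If $w$ is read cyclically, we set $g_0=1$ instead and define $g_n$ by the middle
formula. The right-hand side of \eqref{expansion} is then
$h_{y_1}^{-1}w(x)h_{y_1}$.

Suppose that every critical coefficient is transverse. Then for each $j$, the
condition $g_j\in\Omega$ defines a non-empty open subset of $\uG^{2d}$. For
critical $c_j$ this is the definition of transversality. Every other $g_j$
ranges over all of $\uG$, except for $g_0=1$ in the cyclic case. Let
$X\subset\uG^{2d}$ denote the intersection of these open sets. For $h\in X$ we
write $g_j=u_j\ell_jv_j$, and we define the \emph{derived word}
$$w_h=p(\ell_0)\,y_1\,p(\ell_1)\cdots y_n\,p(\ell_n).$$
It has coefficients in $\uH$ and the same sequence of letters as $w$. By
Lemma~\ref{multiply}, for $h\in X(E)$ and $m\in\uM(E)^d$, the right-hand side of
\eqref{expansion} lies in $S_n$ and has leading term
\begin{equation}
\label{leading}
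(u_0,\,\ell,\,v_n),\qquad\text{where }\
\ell=\ell_0m_{i_1}^{\epsilon_1}\ell_1\cdots m_{i_n}^{\epsilon_n}\ell_n,
\quad p(\ell)=w_h(p(m)).
\end{equation}

The next two propositions carry information from $w_h$ back to $w$.

\begin{prop}
\label{classes}
Let $w$ be read cyclically, and suppose that its critical coefficients are
transverse. Then $\delta(w)\ge1+\delta(w_h)$ for all $h\in X(k)$. If $w_h$ takes
a regular semisimple value, so does $w$.
\end{prop}

\begin{proof}
Let $E$ be the function field of $\uM^d$ and $m$ the generic point, so that
$p(m)$ is a generic point of $\uH^d$. Define $x$ by \eqref{substitution}. As
$u_0=1$, Lemma~\ref{conjugate} and \eqref{leading} give
$$\pi(w(x))=\pi(\tau^n\ell'),\qquad\ell'\in\uL(O),\qquad
p(\ell')\equiv w_h(p(m))\pmod t.$$
There are $\delta(w_h)$ regular class functions on $\uH$ whose values at
$w_h(p(m))$ are algebraically independent over $k$. We pull them back to $\uL$
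and adjoin $\chi$. By Lemma~\ref{independent}, this gives $1+\delta(w_h)$ class
functions on $\uL$ with algebraically independent values at $\tau^n\ell'$. The
ring of class functions on $\uL$ is integral over that of $\uG$, since the
coordinate ring of a common maximal torus is integral over both. So
$\pi(w(x))$ generates a field of transcendence degree at least $1+\delta(w_h)$
over $k$. It is a point of the closure of the image of $\pi\circ w$, which
proves the inequality.

Next, over an algebraic closure of $E((t))$, we conjugate the semisimple part of
$\ell'$ within $\uL$ to an element $\sigma$ of a maximal torus. The eigenvalues
of $\ell'$ on the Lie algebra of $\uG$ are units, so every root takes a unit
value at $\sigma$. A root which is not a root of $\uL$ therefore takes a value
of non-zero valuation at $\tau^n\sigma$. If $w_h$ takes a regular semisimple
value, then $w_h(p(m))$ is regular semisimple, hence so is $p(\ell')$, and no
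root of $\uL$ is $1$ at $\tau^n\sigma$ either. Thus $w(x)$ is regular
semisimple. As this is an open condition, it holds at some point of $\uG(k)^d$.
\end{proof}

\begin{prop}
\label{dominant}
Suppose that the critical coefficients of \eqref{word} are transverse, that
$y_1\neq y_n^{-1}$, and that $w_h$ is dominant for a Zariski-dense set of
$h\in X(k)$. Then $w$ is dominant in each of the following situations:
\begin{enumerate}
\item[(i)] The center of $\uL$ has dimension $1$.
\item[(ii)] $\uG=\SL_N$ with $N\ge3$, $(\lambda,s)$ is defined by the highest
root, and \eqref{word} is the product of three expressions in pairwise disjoint
sets of variables, each having at least one letter.
\end{enumerate}
\end{prop}

\begin{proof}
In case (i), we define
$$\rho\colon\Omega\to Y=\uU\times\uU^-\times\uH,\qquad
\rho(u\ell v)=(u,v,p(\ell)).$$
Then $\dim Y=\dim\uG-1$. We claim that the morphism $X\times\uM^d\to Y$ given by
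applying $\rho$ to the leading term \eqref{leading} is dominant. Indeed, $u_0$
is a dominant function of $h_{y_1}$, and $v_n$ is a dominant function of
$h_{y_n^{-1}}$. These are different entries of $h$, so $h\mapsto(u_0,v_n)$ is
dominant. For a dense set of $h$, the closure of the image of
$\{h\}\times\uM^d$ is $\{(u_0,v_n)\}\times\uH$, and the claim follows.

Let $E$ be the function field of $X\times\uM^d$ and $(h,m)$ the generic point,
and define $x$ by \eqref{substitution}. As $w(x)\in S_n$ and $p(\tau)=1$, the
point $\rho(w(x))$ lies in $Y(O)$, and by the claim its reduction is a generic
point of $Y$. The value of $\chi$ at the $\uL$-component of $w(x)$ has positive
valuation. By Lemma~\ref{independent}, $w(x)$ generates a field of transcendence
degree $\dim\uG$ over $k$, so $w$ is dominant.

In case (ii), $\lambda(a)=\diag(a,1,\ldots,1,a^{-1})$, and the center of $\uL$
has dimension $2$. The character $\psi(\ell)=\ell_{11}\ell_{NN}$ is trivial on
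$\uM$ and on the image of $\lambda$. We add a factor $\Gm$ to $Y$ and the
coordinate $\psi$ to $\rho$, so that again $\dim Y=\dim\uG-1$. The argument above
applies once we know that $h\mapsto(u_0,v_n,\Psi)$ is dominant, where
$\Psi=\prod_{j=0}^n\psi(\ell_j)$.

Let $y_j$ be the last letter of the first of the three factors, and set
$a=h_{y_j^{-1}}$ and $b=h_{y_{j+1}}$. Neither $u_0$ nor $v_n$ involves $b$, so
it suffices to show that $\Psi$ does depend on $b$. For $g=u\ell v\in\Omega$, we
have $g_{NN}=\ell_{NN}$ and $(g^{-1})_{11}=\ell_{11}^{-1}$. Thus
$$\Psi=\prod_{i=0}^nF(g_i),\qquad F(g)=g_{NN}/(g^{-1})_{11}.$$
The only factor which involves both $a$ and $b$ is
$F(s^{\epsilon_j}a^{-1}c_jb)$. Fix the other entries of $h$ in general position.
If $\Psi$ were independent of $b$, this factor would be a function of $a$ times
a function of $b$. The general left translates of the divisor of $F$ would then
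all coincide, so that divisor would be zero. However, as $N\ge3$, the function
$F$ is regular and vanishes at a signed permutation matrix exchanging the last
two coordinates. This is a contradiction.
\end{proof}

It remains to choose $(\lambda,s)$ so that the critical coefficients are
transverse and the coefficients of the derived word are again admissible. The
following proposition is essentially contained in \cite{Tomanov,Gordeev}; we
include a short proof.

\begin{prop}
\label{roots}
If $\uG$ is simply laced, every non-central element is transverse for the pair
defined by any root $\alpha$. If $\uG$ is of type $G_2$, every non-trivial
semisimple element is transverse for the pair defined by a short root $\alpha$.
\end{prop}

\begin{proof}
Let $u_\beta$ be a parametrization of $\uU_\beta$. For $a\ne0$, a computation in
$\SL_2$ shows that $u_\alpha(a)\in\uU_{-\alpha}s\uT\,\uU_{-\alpha}$, so
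\begin{equation}
\label{cell}
\uT\,u_\alpha(a)\subset s\Omega.
\end{equation}
The transverse elements form an open set stable under conjugation. So it
suffices to find one in the closure of the conjugacy class of the given element
$c$. This closure contains the semisimple part $\sigma$ of $c$, which we may
assume lies in $\uT$.

Suppose $\sigma$ is not central. In both cases the $W$-orbit of $\alpha$
generates the root lattice, so after conjugating we may assume
$\alpha(\sigma)\ne1$. Then $u_\alpha(1)\sigma u_\alpha(1)^{-1}=\sigma
u_\alpha(a)$ with $a\neq0$, and \eqref{cell} applies.

If $\sigma$ is central, then $\uG$ is simply laced, and we may assume
$c=\sigma\prod_{\beta\in\Sigma}u_\beta(a_\beta)$, where $\Sigma$ is a non-empty
set of positive roots and all $a_\beta\ne0$. An extremal ray of the cone spanned
by $\Sigma$ contains exactly one root $\gamma\in\Sigma$. There is a cocharacter
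$\mu$ of $\uT$ which pairs to zero with $\gamma$ and positively with the rest of
$\Sigma$. As $a\to0$, the element $\mu(a)c\mu(a)^{-1}$ tends to
$\sigma u_\gamma(a_\gamma)$. Since $\gamma$ is conjugate to $\alpha$ under $W$,
\eqref{cell} applies again.
\end{proof}

In type $C$, no such statement holds for all elements of $\uG(k)$. This is where
the division algebra is used.

\begin{prop}
\label{quaternion}
Let $\uG$ be the unitary group $\mathrm U(D^r)$, $r\ge2$. There is a pair
$(\lambda,s)$, defined over $K$ and satisfying \eqref{flip}, such that
$\uL\cong\GL_1(D)\times\mathrm U(D^{r-2})$ over $K$ and every non-central
element of $\uG(K)$ is transverse.
\end{prop}

\begin{proof}
We regard $D^r$ as a right vector space. As $D$ has an element of norm $-1$, the
span of the first two coordinates has a basis $f_+,f_-$ of isotropic vectors
with $\langle f_+,f_-\rangle=1$. Let $\lambda(a)$ multiply $f_\pm$ by
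$a^{\pm1}$, let $s$ exchange $f_+$ and $f_-$, and let both fix the other
coordinates. Then $\uL$ is as stated, where $b\in D^\times$ acts by
$f_+\mapsto f_+b$ and $f_-\mapsto f_-\bar b^{-1}$. For $b$ of norm $1$ we have
$\bar b^{-1}=b$, so $s$ centralizes $\uM$.

The group $\uP=\uL\,\uU^-$ is the stabilizer of $f_-D$, and
$s\Omega=\uP s\uP$. Suppose $g\in\uG(K)$ and $\langle gf_-,f_-\rangle\ne0$. As
$D$ is a division algebra, $\langle(gf_-)b,f_-\rangle=1$ for some $b$. By Witt's
extension theorem, some $g'\in\uG(K)$ fixes $f_-$ and maps $f_+$ to $(gf_-)b$.
Then $g'$ and $s^{-1}g'^{-1}g$ lie in $\uP$, so $g\in s\Omega$. By Witt's
theorem again, $\uG(K)$ is transitive on non-zero isotropic vectors. Therefore,
if $c\in\uG(K)$ is not transverse, then $\langle cv,v\rangle=0$ for every
isotropic $v\in D^r$.

Now $v\mapsto\langle v,v\rangle$ is a non-degenerate isotropic quadratic form in
$4r$ variables over $K$. Its $K$-rational zeros are Zariski-dense in the
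irreducible cone which it defines, so every quadratic form vanishing on them is
a multiple of it. Applying this to the four coordinates of
$\langle cv,v\rangle$, we find $a\in D$ with
$\langle cv,v\rangle=a\langle v,v\rangle$ for all $v$. Replacing $v$ by $vb$
gives $\bar bab=\bar bba$ for all $b\in D$, so $a\in K$. The sesquilinear form
$B(v,v')=\langle(c-a)v,v'\rangle$ vanishes on the diagonal, so
$B(v,v')=-B(v',v)$, and
$$B(v,v')\,b=B(v,v'b)=-B(v'b,v)=\bar b\,B(v,v')$$
for all $b\in D$. As $b\mapsto\bar b$ is not an automorphism of $D$, this forces
$B=0$. Thus $c=a$ is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{algebraic}]
We use induction on the rank. A word with coefficients in a direct product
defines the product of the word maps on the factors, and its projections have
the same letters as the word itself. So the induction hypothesis applies to
$\uH$ one factor at a time. If $\uH$ is trivial, it is vacuous.

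For (a) and (b), we choose $(\lambda,s)$ by Proposition~\ref{roots} in cases 1
and 2 of the definition of admissibility, and we set $A=\uG(k)$. In type $A$, we
first lift the coefficients to $\SL_N$, and we use the highest root. In case 3,
we use Proposition~\ref{quaternion} and set
$\uH=\PGL_1(D)\times\mathrm U(D^{r-2})$ and $A=\uG(K)$. The types are as
follows:
$$
\begin{array}{c|ccccccc}
\uG&A_r&C_r\ (r\ge2)&D_r\ (r\ge4)&E_6&E_7&E_8&G_2\\
\hline
\uH&A_{r-2}&A_1\times C_{r-2}&A_1\times D_{r-2}&A_5&D_6&E_7&A_1
\end{array}
$$
Here $A_{-1}$, $A_0$, and $C_0$ are trivial, $C_1=A_1$, $D_2=A_1\times A_1$, and
$D_3=A_3$. In every case $e(\uG)=1+e(\uH)$. The center of $\uL$ has dimension
$1$ except in type $A_r$, $r\ge2$. If $-1\in W$, then $-1$ lies in the Weyl
group of every factor of $\uH$.

The group $A$ is Zariski-dense in $\uG$; in case 3 this holds because $\uG$ is a
connected reductive group over an infinite field \cite[18.3]{LAG}. For
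$h\in X\cap A^{2d}$, the coefficients of $w_h$ project into an admissible
subgroup of each factor of $\uH$. For simply laced factors there is nothing to
check. In case 3, the $g_j$ are $K$-rational and the decomposition of $\Omega$
is defined over $K$, so the $\ell_j$ are $K$-rational as well.

To prove (a), we read $w$ cyclically. By Lemma~\ref{cancel}, we may assume that
its critical coefficients are non-central and hence transverse. For
$h\in X\cap A^{2d}$, the word $w_h$ is non-singular, so by induction
$\delta(w_h)\ge e(\uH)$ and $w_h$ takes a regular semisimple value. We conclude
by Proposition~\ref{classes}.

To prove (b), we apply Lemma~\ref{cancel} to each of the two or three factors.
Being non-singular, each retains at least one letter. As their variables are
disjoint, multiplying them creates no new critical coefficient, and
$y_1\ne y_n^{-1}$. For $h\in X\cap A^{2d}$, the word $w_h$ is a product of the
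same number of non-singular words in disjoint variables, so it is dominant by
induction. We conclude by Proposition~\ref{dominant}.

For (c), we use the pair defined by a long root $\alpha$. The element
$-s_\alpha\in W$ fixes $\alpha$, so it lies in the Weyl group of $\uL$, and it
acts as $-1$ on $\alpha^\perp$. Hence the center of $\uL$ has dimension $1$, and
$-1$ lies in the Weyl group of each factor of $\uH$. There are no critical
coefficients, and $y_1\ne y_n^{-1}$. Every $w_h$ has the same letters as $w$, so
it is dominant by induction, and Proposition~\ref{dominant}(i) applies.
\end{proof}

We remark that the obstacle in types $B_r$ and $F_4$ is the lack of a suitable
notion of admissibility. The coefficients of a derived word might generate a
group which contains both a small semisimple element, in the sense of
\cite{Gordeev}, and a long root element. The first is not transverse for the
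long root pair, and the second is not transverse for its short root analogue.

\begin{proof}[Proof of Corollary~\ref{finite}]
We argue as in \cite{Larsen}, with the coefficients as parameters. Up to
renaming variables, there are finitely many possibilities for the sequence of
letters of $w=w_1w_2w_3$. Fix one, of length $l$, in $d$ variables, and consider
the morphism of schemes over $\Z$
$$\uG^{l+1}\times\uG^d\to\uG^{l+1}\times\uG,\qquad(c,x)\mapsto(c,w(x)).$$
Let $Z$ be the closed set of points at which its fiber has dimension greater
than $(d-1)\dim\uG$. By Theorem~\ref{algebraic}(b), $Z$ meets each
$\{c\}\times\uG^d$ in a proper closed subset. For a fixed morphism of schemes of
finite type over $\Z$, a fiber of dimension at most $b$ over an $\F_q$-point has
$O(q^b)$ rational points. So for large $q$, uniformly in $c$, at least half of
$\uG(\F_q)^d$ lies outside $Z$, and there $w$ takes each value
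$O(q^{(d-1)\dim\uG})$ times. This proves the first assertion.

By Gowers's argument, in the form given in \cite{NP}, three subsets of a finite
group, each of density at least $\epsilon$, have product equal to the whole
group if every non-trivial irreducible character has degree greater than
$\epsilon^{-3}$. For $\uG(\F_q)$ the least such degree tends to infinity with
$q$ \cite{LaSe}, and the second assertion follows.
\end{proof}

\end{document}
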